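\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper, hmargin={2.7cm,2.7cm},vmargin={3.3cm,3.3cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hpi}{\mathcal{H}_{\pi}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\title[A converse density theorem for approximate lattices]{A converse density theorem for approximate lattices in semisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

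\begin{document}

\begin{abstract}
Let $G$ be a connected semisimple Lie group with trivial center and no compact factors, and let $\pi$ be a discrete series representation of a finite cover of $G$, of formal degree $d_\pi$. We show that every uniform $k$-approximate lattice $\Lambda \subseteq G$ with $D^-(\Lambda) > k d_\pi$ carries a frame $\pi(\Lambda) g$ generated by a single $K$-finite vector, and that it carries such a Riesz sequence if $D^+(\Lambda) < d_\pi/k$. For model sets with Jordan measurable windows, and for arbitrary subsets of uniform lattices, the factor $k$ can be removed, which gives the optimal threshold $d_\pi$. The analogous statements about frames are false for Gabor systems in higher dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\pi, \Hpi)$ be a projective discrete series representation, of formal degree $d_\pi$, of a unimodular group $G$ with Haar measure $\mu$. Given a discrete set $\Lambda \subseteq G$, we ask whether there is a vector $g \in \Hpi$ for which the coherent system
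\[
\pi(\Lambda) g = (\pi(\lambda) g)_{\lambda \in \Lambda}
\]
is a frame or a Riesz sequence. The answer is expected to depend on how $d_\pi$ compares with the lower and upper Beurling densities
\begin{equation}\label{eq:densities}
D^-(\Lambda) = \sup_B \inf_{x \in G} \frac{|\Lambda \cap xB|}{\mu(B)}, \qquad D^+(\Lambda) = \inf_B \sup_{x \in G} \frac{|\Lambda \cap xB|}{\mu(B)},
\end{equation}
where $B$ runs over the compact sets of positive measure.

For a lattice $\Lambda$, both directions are understood. A frame requires $\vol(G/\Lambda)^{-1} \geq d_\pi$, a Riesz sequence requires the opposite inequality, and for many groups these conditions are also sufficient \cite{Bekka, RV}. Sufficiency comes from the dimension theory of the von Neumann algebra of $\Lambda$. Smooth vectors can be obtained from strict comparison in its $C^*$-algebra \cite{BEV}, a property recently established for large classes of non-amenable groups \cite{AGKP, Ozawa, RTV}. For Gabor systems over rational lattices, smoothness meets topological obstructions \cite{CP, DLT}.

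The necessary conditions extend far beyond lattices \cite{FGHKR, ER, EvV}. Enstad and Raum \cite{ER} proved them in all unimodular groups, with regular model sets in semisimple groups as a main example. Enstad and van Velthoven \cite{EvV} showed that if $\Lambda$ is a uniform $k$-approximate lattice in an amenable group, then mere completeness of $\pi(\Lambda) g$ forces $D^-(\Lambda) \geq d_\pi/k$.

Much less is known about sufficiency once $\Lambda$ is not a group. In that case the frame operator need not commute with $\pi(\Lambda)$, and the lattice arguments do not apply. The sampling theorems for the Fock space on $\C$ \cite{Lyub, SW} and the Bergman spaces on the disc \cite{Seip} give sharp results by methods of one complex variable. Kreisel \cite{Kreisel} showed that a quasicrystal in $\R^{2d}$ carries a Gabor frame with finitely many windows, without determining how many are needed. Liu, Ma and Zheng \cite{LMZ} proved a sharp existence theorem on a class of Delone sets in Euclidean space for a modified notion, which they call full Gabor frames. Other results near the critical density construct the set $\Lambda$ rather than the vector $g$; see \cite{BvV} and its references.

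This leaves the question of whether the density theorem for approximate lattices has a converse. In the amenable setting of \cite{EvV} the answer is negative in general: Proposition \ref{prop:gabor} gives a $(2d+2)$-approximate lattice in $\R^{2d}$ of density $(2^d-1)/2$ over which no Gabor system is even complete. The purpose of this paper is to show that for semisimple groups the answer is positive.

In the following theorems, $G$ is a connected semisimple Lie group with trivial center and no compact factors, and $\pi$ is a discrete series representation of a connected finite cover of $G$ with maximal compact subgroup $K$.

\begin{theorem}\label{thm:intro1}
Let $\Lambda \subseteq G$ be a uniform $k$-approximate lattice.
\begin{enumerate}[(i)]
\item If $D^-(\Lambda) > k d_\pi$, then $\pi(\Lambda) g$ is a frame for $\Hpi$ for some $K$-finite $g \in \Hpi$.
\item If $D^+(\Lambda) < d_\pi / k$, then $\pi(\Lambda) g$ is a Riesz sequence for some $K$-finite $g \in \Hpi$.
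\end{enumerate}
\end{theorem}

For $k = 1$ this is the sharp statement for uniform lattices, which is also within reach of the comparison methods cited above. The new content lies in the sets that are not groups. For the basic examples of such sets, the factor $k$ disappears.

\begin{theorem}\label{thm:intro2}
Let $\Lambda \subseteq G$ be a model set defined by a uniform lattice $\Gamma \leq G \times H$ and a Jordan measurable window $W \subseteq H$, and put $D = \mu_H(W)/\vol((G \times H)/\Gamma)$.
\begin{enumerate}[(i)]
\item If $D > d_\pi$, then $\pi(\Lambda) g$ is a frame for $\Hpi$ for some $K$-finite $g \in \Hpi$.
\item If $D < d_\pi$, then $\pi(\Lambda) g$ is a Riesz sequence for some $K$-finite $g \in \Hpi$.
\end{enumerate}
In both cases, given $\varepsilon > 0$, the ratio of the upper to the lower bound can be made at most
\[
\bigg( \frac{\sqrt{D} + \sqrt{d_\pi}}{\sqrt{D} - \sqrt{d_\pi}} \bigg)^2 + \varepsilon .
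\]
\end{theorem}

For model sets that are regular in the sense of \cite{BHP}, and for $K$-finite vectors, \cite{ER} shows that $D \geq d_\pi$ is necessary in (i) and $D \leq d_\pi$ is necessary in (ii). Hence $d_\pi$ is exactly the critical density for these sets. To our knowledge, no such result was available for aperiodic sets in a semisimple group, apart from what follows from \cite{Seip} for $\mathrm{PSL}(2,\R)$.

The third theorem requires no order at all inside a lattice. Moreover, one vector serves all sets that satisfy a given density bound.

\begin{theorem}\label{thm:intro3}
Let $\Gamma \leq G$ be a uniform lattice, let $B \subseteq G$ be compact with $\mu(B) > 0$, and let $D > 0$.
\begin{enumerate}[(i)]
\item If $D > d_\pi$, there is a $K$-finite $g \in \Hpi$ such that $\pi(\Lambda) g$ is a frame for every $\Lambda \subseteq \Gamma$ with $\inf_x |\Lambda \cap xB| \geq D \mu(B)$.
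\item If $D < d_\pi$, there is a $K$-finite $g \in \Hpi$ such that $\pi(\Lambda) g$ is a Riesz sequence for every $\Lambda \subseteq \Gamma$ with $\sup_x |\Lambda \cap xB| \leq D \mu(B)$.
\end{enumerate}
The bounds do not depend on $\Lambda$. In particular, a subset $\Lambda \subseteq \Gamma$ carries a frame if $D^-(\Lambda) > d_\pi$, and a Riesz sequence if $D^+(\Lambda) < d_\pi$.
\end{theorem}

All three theorems are proved for any finite number $N$ of generating vectors, with the density multiplied by $N$. Two questions remain open. We do not treat the critical case of equality, and we do not know whether the factor $k$ in Theorem \ref{thm:intro1} can be removed for every approximate lattice.

The proofs rest on one decomposition (Proposition \ref{prop:decomposition}). The vector $g$ is built from many translates of a fixed vector by elements of an approximate lattice that play ping-pong on the flag manifold. The analysis operator of $\pi(\Lambda) g$ then splits as $T + T'$, where $T^* T$ is an averaged frame operator, controlled by the density, and $T'$ is almost a co-isometry. Whichever part is larger determines whether the system is a frame or a Riesz sequence.

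The ingredients come from operator algebras. The use of ping-pong sets in norm estimates goes back to Powers \cite{Powers}, and, with sets of bounded overlap in higher rank, to Bekka, Cowling and de la Harpe \cite{BCH}. The splitting into a row and a column part is Haagerup's \cite{Haagerup}. The resulting bounds $(\sqrt{c} \pm 1)^2$ are those that Haagerup and Thorbj{\o}rnsen \cite{HT} obtained with random matrices in order to compare projections. What we add is that the splitting can be realized by a single vector, and that it survives restriction to an arbitrary subset of an approximate lattice.

Section \ref{sec:prelim} collects the background. Section \ref{sec:existence} contains the proofs of the theorems. Section \ref{sec:examples} treats Bergman spaces and the Gabor counterexample.

\section{Approximate lattices and discrete series} \label{sec:prelim}

Until the end of Section \ref{sec:existence}, $G$ is a connected semisimple Lie group with trivial center and no compact factors. It is the identity component of the real points of a connected adjoint algebraic group, and Zariski closures are taken in that group.

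\subsection{Approximate lattices}
A set $\Lambda \subseteq G$ is \emph{uniformly discrete} if the sets $\lambda U$, $\lambda \in \Lambda$, are pairwise disjoint for some unit neighborhood $U$. It is \emph{relatively dense} if $\Lambda Q = G$ for some compact $Q$. A \emph{uniform $k$-approximate lattice} \cite{BH} is a symmetric, uniformly discrete and relatively dense set that contains $e$ and satisfies $\Lambda^2 \subseteq F\Lambda$ with $|F| \leq k$. By symmetry, also $\Lambda^2 \subseteq \Lambda F^{-1}$. Every power $\Lambda^j$ is covered by finitely many translates of $\Lambda$. Hence all powers are locally finite, and they are again uniform approximate lattices.

We use Borel's density theorem in the following form.

\begin{theorem}[\cite{BHS}] \label{thm:borel}
Every uniform approximate lattice in $G$ is Zariski dense.
\end{theorem}

Let $H$ be a second-countable locally compact group with Haar measure $\mu_H$. Let $\Gamma \leq G \times H$ be a uniform lattice whose projection to $G$ is injective and whose projection to $H$ is dense. We identify $\Gamma$ with its image in $G$, write $\gamma^* \in H$ for the second coordinate of $\gamma$, and write $\vol(\Gamma)$ for the covolume in $G \times H$. The \emph{model set} with compact window $W \subseteq H$ is
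\[
\Lambda(W) = \{ \gamma \in \Gamma : \gamma^* \in W \}.
\]
It is uniformly discrete, and it is a uniform approximate lattice if $W$ is a symmetric unit neighborhood \cite[Proposition 2.13]{BH}. The window is \emph{Jordan measurable} if $\mu_H(\partial W) = 0$. Uniform lattices in $G$ are the case of trivial $H$.

\subsection{Beurling density}
We use the densities \eqref{eq:densities}, as in \cite{ER}. In an amenable unimodular group they agree with the densities defined by strong F{\o}lner sequences \cite[Proposition 5.14]{PRS}, which are the ones used in \cite{EvV}. If $\Lambda^2 \subseteq F\Lambda$, then $|\Lambda^2 \cap xB| \leq \sum_{a \in F} |\Lambda \cap a^{-1} x B|$. A uniform $k$-approximate lattice therefore satisfies
\begin{equation}\label{eq:square}
D^+(\Lambda^2) \leq k D^+(\Lambda).
\end{equation}

\subsection{Discrete series}
Let $\widetilde G$ be a connected finite cover of $G$ with maximal compact subgroup $K$. Let $(\pi, \Hpi)$ be an irreducible square-integrable unitary representation of $\widetilde G$. The center of $\widetilde G$ acts by scalars. After choosing a lift of each $x \in G$, we may thus regard $\pi$ as a projective representation of $G$, with $\pi(x)\pi(y) = \sigma(x,y)\pi(xy)$ and $|\sigma| = 1$. The choice of lifts does not affect any of the properties considered below. The formal degree is determined by
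\begin{equation}\label{eq:ortho}
\int_G |\langle f, \pi(x) g \rangle|^2 \, d\mu(x) = d_\pi^{-1} \|f\|^2 \|g\|^2, \qquad f, g \in \Hpi .
\end{equation}

Two classical facts are needed. First, the $K$-finite matrix coefficients of $\pi$ belong to $L^p(\widetilde G)$ for some $p < 2$; see \cite{TV, CM}. We fix a $K$-finite unit vector $\varphi$ and $p \in [1,2)$ with
\begin{equation}\label{eq:Lp}
|\langle \pi(\cdot) \varphi, \varphi \rangle| \in L^p(G).
\end{equation}
Second, the Kunze--Stein inequality \cite{Cowling} states that
\begin{equation}\label{eq:KS}
\| v * \kappa \|_{L^2} \leq c_p \|v\|_{L^2} \|\kappa\|_{L^p}, \qquad v \in L^2(G), \ \kappa \in L^p(G).
\end{equation}
All generating vectors will be taken from the non-zero $\pi$-invariant space
\[
\D = \{ \pi(h) \varphi : h \in C_c(\widetilde G) \}.
\]

\section{Existence of frames and Riesz sequences} \label{sec:existence}

\subsection{Coherent systems}
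For a uniformly discrete set $\Lambda$ and $\mathbf{g} = (g_1, \dots, g_N) \in \Hpi^N$, write $\pi(\Lambda)\mathbf{g}$ for the family of vectors $\pi(\lambda) g_i$. Its \emph{analysis operator} is
\[
C_{\Lambda, \mathbf{g}} f (\lambda, i) = \langle f, \pi(\lambda) g_i \rangle, \qquad (\lambda, i) \in \Lambda \times \{1, \dots, N\}.
\]
Suppose that $C_{\Lambda,\mathbf{g}}$ maps $\Hpi$ boundedly into $\ell^2$. Then $\pi(\Lambda)\mathbf{g}$ is a \emph{frame} if $C_{\Lambda,\mathbf{g}}$ is bounded below, and a \emph{Riesz sequence} if $C_{\Lambda,\mathbf{g}}^*$ is bounded below. Its lower and upper \emph{bounds} are the squares of the corresponding operator bounds.

\begin{lemma}\label{lem:bessel}
Let $\Sigma \subseteq G$ be uniformly discrete and let $\psi \in \D$. Then $C_{\Sigma,\psi}$ is bounded, and $z \mapsto C_{\Sigma, \pi(z)\psi}$ is norm continuous on $\widetilde G$. Moreover, there are $K$-finite vectors $\psi' \in \D$ for which $\|C_{\Sigma,\psi} - C_{\Sigma,\psi'}\|$ is arbitrarily small.
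\end{lemma}

\begin{proof}
Let $h \in C_c(\widetilde G)$ be supported in a fixed compact set, with image $Q$ in $G$. By the Cauchy--Schwarz inequality,
\[
|\langle f, \pi(s)\pi(h)\varphi \rangle|^2 \leq c \|h\|_\infty^2 \int_{sQ} |\langle f, \pi(x)\varphi\rangle|^2 \, d\mu(x).
\]
The sets $sQ$, $s \in \Sigma$, have bounded overlap. Hence \eqref{eq:ortho} gives $\|C_{\Sigma,\pi(h)\varphi}\| \leq c' \|h\|_\infty$. The remaining assertions follow because $h$ is uniformly continuous and, by the Peter--Weyl theorem, is a uniform limit of left $K$-finite continuous functions supported in $K \supp h$.
\end{proof}

The next lemma says that widely separated coherent states are almost orthonormal.

\begin{lemma}\label{lem:orthogonal}
Let $\Sigma \subseteq G$ be uniformly discrete, let $\Psi \subseteq \D$ be a finite set of unit vectors, and let $\delta > 0$. There is a compact set $L \subseteq G$ with the following property. If $\Sigma' \subseteq \Sigma$ satisfies $s^{-1} t \notin L$ for all distinct $s,t \in \Sigma'$, and if $\psi_s \in \Psi$ for each $s \in \Sigma'$, then
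\[
(1-\delta)\|c\|^2 \leq \Big\| \sum_{s \in \Sigma'} c_s \pi(s)\psi_s \Big\|^2 \leq (1+\delta)\|c\|^2, \qquad c \in \ell^2(\Sigma').
\]
\end{lemma}

\begin{proof}
Choose a compact symmetric unit neighborhood $U$ such that the sets $sU$, $s \in \Sigma$, are disjoint. By the definition of $\D$, there are a compact set $Q$ and a constant $c_0$ such that, for all $\psi,\psi' \in \Psi$, $u, u' \in U$ and $x \in G$,
\[
|\langle \pi(uxu')\psi, \psi' \rangle| \leq \kappa(x) := c_0 \int_Q \int_Q |\langle \pi(qxq')\varphi, \varphi\rangle| \, d\mu(q) \, d\mu(q').
\]
By \eqref{eq:Lp} and Minkowski's inequality, $\kappa \in L^p(G)$. For a compact set $L_0$, put $\kappa_0 = \kappa \one_{G \setminus L_0}$ and $L = U L_0 U$. If $s^{-1}t \notin L$, $x \in sU$ and $x' \in tU$, then $x^{-1}x' \notin L_0$, so that
\[
|\langle \pi(t)\psi_t, \pi(s)\psi_s\rangle| \leq \kappa_0(x^{-1}x').
\]
Let $v = \sum_s |c_s| \one_{sU}$. Then \eqref{eq:KS} yields
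\[
\sum_{s \neq t} |c_s| |c_t| \, |\langle \pi(t)\psi_t, \pi(s)\psi_s\rangle| \leq \frac{\langle v * \kappa_0, v\rangle}{\mu(U)^2} \leq \frac{c_p \|\kappa_0\|_{L^p}}{\mu(U)} \|c\|^2 .
\]
For large $L_0$, the right-hand side is at most $\delta\|c\|^2$.
\end{proof}

\subsection{Averaged frame operators}
The density of a set enters through the following two lemmas. Let $\Psi = (\psi_1, \dots, \psi_r)$ be a list of vectors in $\D$, with repetitions allowed. Let $w \geq 0$ be a bounded function on $G$ that vanishes outside a uniformly discrete set. Put
\[
\mathcal{Q}_{\Psi}(w, f) = \frac1r \sum_{l=1}^r \sum_{t \in G} w(t) |\langle f, \pi(t)\psi_l \rangle|^2 .
\]

\begin{lemma}\label{lem:average}
Let $\Sigma \subseteq G$ be uniformly discrete.
\begin{enumerate}[(i)]
\item If $\alpha < D^-(\Sigma)/d_\pi$, there is a list $\Psi$ of unit vectors in $\D$ with $\mathcal{Q}_\Psi(\one_\Sigma, f) \geq \alpha\|f\|^2$ for all $f \in \Hpi$.
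\item If $\beta > D^+(\Sigma)/d_\pi$, there is a list $\Psi$ of unit vectors in $\D$ with $\mathcal{Q}_\Psi(\one_\Sigma, f) \leq \beta\|f\|^2$ for all $f \in \Hpi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a unit vector $\psi \in \D$ and let $\Phi(z) = C_{\Sigma,\pi(z)\psi}^* C_{\Sigma,\pi(z)\psi}$. By Lemma \ref{lem:bessel}, $\Phi$ is norm continuous on $G$. For a compact set $B$ of positive measure, the substitution $x = tz$ gives
\[
\frac{1}{\mu(B)} \int_{B^{-1}} \langle \Phi(z) f, f\rangle \, d\mu(z) = \int_G \frac{|\Sigma \cap xB|}{\mu(B)} |\langle f, \pi(x)\psi\rangle|^2 \, d\mu(x).
\]
By \eqref{eq:ortho}, a suitable $B$ makes this at least $\alpha'\|f\|^2$ with $\alpha' > \alpha$ in case (i), and at most $\beta'\|f\|^2$ with $\beta' < \beta$ in case (ii). The mean of $\Phi$ over $B^{-1}$ is a norm limit of averages $r^{-1}\sum_l \Phi(z_l)$. Take $\psi_l = \pi(z_l)\psi$.
\end{proof}

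\begin{lemma}\label{lem:average_model}
Let $\Gamma \leq G \times H$ be as in Section \ref{sec:prelim}, let $w_-, w_+ \in C_c(H)$ be non-negative, and let $\varepsilon > 0$. Define $w_\pm^*(\gamma) = w_\pm(\gamma^*)$ on $\Gamma$, and $w_\pm^* = 0$ on $G \setminus \Gamma$. There is a list $\Psi$ of unit vectors in $\D$ such that, for both signs,
\[
\bigg| \mathcal{Q}_\Psi(w_\pm^*, f) - \frac{\int_H w_\pm \, d\mu_H}{d_\pi \vol(\Gamma)} \|f\|^2 \bigg| \leq \varepsilon \|f\|^2, \qquad f \in \Hpi .
\]
\end{lemma}

\begin{proof}
Fix a unit vector $\psi \in \D$ and consider the operators
\[
\Phi_\pm(z,h) = \sum_{\gamma \in \Gamma} w_\pm(\gamma^* h) \langle \,\cdot\,, \pi(\gamma z)\psi \rangle \pi(\gamma z)\psi, \qquad (z,h) \in G \times H.
\]
For $h$ in a compact set, the sum runs over a fixed model set. Thus $\Phi_\pm$ is norm continuous by Lemma \ref{lem:bessel}. It is left $\Gamma$-invariant, so it descends to the compact space $\Gamma \backslash (G \times H)$. Unfolding and \eqref{eq:ortho} show that its mean over this space is $(d_\pi \vol(\Gamma))^{-1} \int_H w_\pm \, d\mu_H$ times the identity. The image of $G \times \{e\}$ in the quotient is dense, because $\Gamma$ projects densely to $H$. Hence the two means are simultaneously approximated in norm by averages $r^{-1}\sum_l \Phi_\pm(z_l, e)$. Take $\psi_l = \pi(z_l)\psi$.
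\end{proof}

\subsection{Ping-pong in approximate lattices}
Let $P_0$ be a minimal parabolic subgroup of $G$. Let $\X = P_0 \backslash G$ be the flag manifold, on which $G$ acts from the right, and put $m = \dim \X$. The manifold $\X$ is compact and connected. The action is faithful, since $G$ has trivial center and no compact factors.

\begin{lemma}\label{lem:pingpong}
Let $\Theta \subseteq G$ be a uniform approximate lattice, let $F \subseteq G$ be finite, and let $J \in \N$. There are $y_j \in \Theta$ and sets $P_j, Q_j, R_j, S_j \subseteq G$, for $1 \leq j \leq J$, such that:
\begin{enumerate}[(i)]
\item The sets $P_j a$, indexed by the pairs $(j,a)$ with $a \in F$, are pairwise disjoint. The same holds for the sets $Q_j a$.
\item Each point of $G$ lies in at most $m$ of the sets $R_j$ and in at most $m$ of the sets $S_j$.
\item If $x \notin R_j$, then $x y_j \in Q_j$. If $x \notin P_j$, then $x y_j \in S_j$.
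\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find subsets of $\X$ with these properties and to pull them back along $x \mapsto P_0 x$.

\smallskip\noindent
\textbf{Step 1.} We first find one contracting sequence in $\Theta$. Let $x_0$ be a regular element of a maximal split torus. By the Bruhat decomposition, each of $x_0$ and $x_0^{-1}$ contracts an open cell of $\X$ to a point, locally uniformly. The complements of these cells are compact semialgebraic sets of dimension less than $m$. By relative density, $x_0^i = \theta_i c_i$ with $\theta_i \in \Theta$ and $c_i$ in a fixed compact set. Pass to a subsequence along which $c_i$ converges. We obtain points $\xi_+, \xi_- \in \X$ and compact semialgebraic sets $Z, Z' \subseteq \X$ of dimension less than $m$ such that
\[
\xi \theta_i \to \xi_+ \ \text{ on } \X \setminus Z, \qquad \xi \theta_i^{-1} \to \xi_- \ \text{ on } \X \setminus Z',
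\]
uniformly on compact subsets.

\smallskip\noindent
\textbf{Step 2.} We move these data into general position. Choose a finite set $F_0$ with $\Theta^3 \subseteq \Theta F_0$. We claim that there are $h_j, h_j' \in \Theta$ such that the following holds for every choice of $b_1, \dots, b_J \in F_0$:
\begin{itemize}
\item the points $\xi_- h_j^{-1} a$ are distinct for distinct pairs $(j,a)$ with $a \in F$, and so are the points $\xi_+ h_j' b_j^{-1} a$;
\item no $m+1$ of the sets $Z h_j^{-1}$ have a common point, and no $m+1$ of the sets $Z' h_j' b_j^{-1}$ do.
\end{itemize}
The tuples in $G^{2J}$ that violate one of these conditions form a semialgebraic set. This set is null. For the first condition, note that the fixed points of a non-trivial element of $G$ form a proper analytic subset of $\X$. For the second, note that
\[
\{ (\xi, h_1, \dots, h_{m+1}) \in \X \times G^{m+1} : \xi h_1, \dots, \xi h_{m+1} \in Z \}
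\]
has dimension at most $m + (m+1)(\dim G - 1) < (m+1)\dim G$, so its projection to $G^{m+1}$ is null. The same argument applies to $Z'$. A null semialgebraic set is not Zariski dense. On the other hand, the Cartesian product of $2J$ copies of $\Theta$ is Zariski dense by Theorem \ref{thm:borel}. This proves the claim.

\smallskip\noindent
\textbf{Step 3.} We have $h_j \theta_i h_j' \in \Theta^3 \subseteq \Theta F_0$. After passing to a further subsequence, there are $b_j \in F_0$ such that $y_{j,i} := h_j \theta_i h_j' b_j^{-1} \in \Theta$ for all $i$ and $j$. As $i \to \infty$,
\[
\xi y_{j,i} \to \xi_+ h_j' b_j^{-1} \ \text{ on } \X \setminus Z h_j^{-1}, \qquad \xi y_{j,i}^{-1} \to \xi_- h_j^{-1} \ \text{ on } \X \setminus Z' h_j' b_j^{-1},
\]
uniformly on compact subsets. Let $P_j$, $Q_j$, $R_j$ and $S_j$ be open neighborhoods of $\xi_- h_j^{-1}$, $\xi_+ h_j' b_j^{-1}$, $Z h_j^{-1}$ and $Z' h_j' b_j^{-1}$, respectively. By Step 2 and compactness, they satisfy (i) and (ii) if they are small enough. For large $i$, the elements $y_j = y_{j,i}$ satisfy $(\X \setminus R_j) y_j \subseteq Q_j$ and $(\X \setminus S_j) y_j^{-1} \subseteq P_j$. This is (iii).
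\end{proof}

\subsection{Decomposition of the analysis operator}
For a finitely supported probability measure $\nu$ on $G$ and a set $\Lambda \subseteq G$, put
\[
u_\Lambda = \sum_{a} \nu(a) \one_{\Lambda a}, \qquad \text{so that } 0 \leq u_\Lambda \leq 1 .
\]
The following proposition is the main step. Note that the generating vectors in it are chosen before the set $\Lambda$.

\begin{proposition}\label{prop:decomposition}
Let $\Theta \subseteq \Delta$ be uniform approximate lattices in $G$, and let $\nu$ be a probability measure with finite support in $\Delta$. Let $\Psi = (\psi_1, \dots, \psi_r)$ be a list of unit vectors in $\D$, extended periodically to a sequence $(\psi_j)_{j \geq 1}$. Let $N \in \N$ and $\varepsilon > 0$.

There are a multiple $n$ of $r$, elements $y_1, \dots, y_{Nn} \in \Theta$, and a tuple $\mathbf{g} \in \D^N$ of $K$-finite vectors such that, for every $\Lambda \subseteq \Delta$, one has $C_{\Lambda,\mathbf{g}} = T + T'$ with
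\[
\big| \|Tf\|^2 - \E_\Lambda(f) \big| \leq \varepsilon \|f\|^2 \qquad \text{and} \qquad \big| \|T'^* c\| - \|c\| \big| \leq \varepsilon \|c\|
\]
for all $f \in \Hpi$ and $c \in \ell^2(\Lambda \times \{1,\dots,N\})$. Here
\[
\E_\Lambda(f) = \frac1n \sum_{j=1}^{Nn} \sum_{s \in G} u_\Lambda(s) |\langle f, \pi(s y_j)\psi_j \rangle|^2 .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} We construct the vectors. Let $E = \supp \nu$ and $q = |E|$. Choose a bijection $\iota : E \to \Z/q\Z$ and put $\chi_j(a) = e^{2\pi i j \iota(a)/q}$. By Lemma \ref{lem:bessel}, there is $M > 0$ with
\begin{equation}\label{eq:M}
\sum_{l=1}^r \sum_{t \in \Delta^3} |\langle f, \pi(t)\psi_l\rangle|^2 \leq M \|f\|^2, \qquad f \in \Hpi .
\end{equation}
Let $\delta \in (0,1)$ be small and let $n$ be a large multiple of $qr$. Both are specified at the end of the proof. Let $L$ be given by Lemma \ref{lem:orthogonal} for $\Sigma = \Delta^3$. Apply Lemma \ref{lem:pingpong} with $J = Nn$ and the finite set
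\[
F = \{e\} \cup E^{-1} \cup (L \cap \Delta^6).
\]
Divide $\{1, \dots, Nn\}$ into blocks $J_1, \dots, J_N$ of $n$ consecutive integers, and define
\begin{equation}\label{eq:window}
g_i = \frac{1}{\sqrt n} \sum_{j \in J_i} \sum_{a \in E} \sqrt{\nu(a)} \, \chi_j(a) \, \pi(a)\pi(y_j)\psi_j \in \D .
\end{equation}
We first prove the estimates for these vectors, which need not be $K$-finite.

Fix $\Lambda \subseteq \Delta$, so that $\Lambda E \subseteq \Delta^2$ and $\Delta^2 y_j \subseteq \Delta^3$. Define $C_j : \Hpi \to \ell^2(\Delta^2)$ and $A_j : \ell^2(\Delta^2) \to \ell^2(\Lambda \times \{1, \dots, N\})$ by
\begin{align*}
C_j f(s) &= \langle f, \pi(s)\pi(y_j)\psi_j \rangle, \\
A_j v(\lambda, i) &= \one_{J_i}(j) \sum_{a \in E} \sqrt{\nu(a)} \, \overline{\chi_j(a)\sigma(\lambda,a)} \, v(\lambda a).
\end{align*}
Then $C_{\Lambda,\mathbf{g}} = n^{-1/2} \sum_j A_j C_j$.

Extend $c \in \ell^2(\Lambda \times \{1,\dots,N\})$ by zero, and put $\rho(s) = \sum_{i} \sum_{a} \nu(a) |c(sa^{-1}, i)|^2$. Then $\sum_s \rho(s) = \|c\|^2$. For $j \in J_i$,
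\[
A_j^* c(s) = \sum_{a \in E} \sqrt{\nu(a)} \, \chi_j(a) \sigma(sa^{-1},a) \, c(sa^{-1}, i).
\]
The functions $j \mapsto \chi_j(a)$, $a \in E$, are orthogonal on each block. This and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:Aj}
\frac1n \sum_{j=1}^{Nn} |A_j^* c(s)|^2 = \rho(s), \qquad |A_j^* c(s)|^2 \leq q \rho(s).
\end{equation}

\smallskip\noindent
\textbf{Step 2.} We split the operator. For each $j$, partition $\Delta^2$ into the sets
\[
I_j^+ = \Delta^2 \cap P_j, \qquad I_j^- = \{ s \in \Delta^2 \setminus P_j : s y_j \in Q_j \}, \qquad I_j^0 = \Delta^2 \setminus (I_j^+ \cup I_j^-).
\]
Accordingly, $C_{\Lambda,\mathbf{g}} = T_+ + T_- + T_0$, where $T_\bullet = n^{-1/2}\sum_j A_j \one_{I_j^\bullet} C_j$.

By Lemma \ref{lem:pingpong}(iii), if $s \notin I_j^+$ then $s y_j \in S_j$. Hence Lemma \ref{lem:pingpong}(ii) and \eqref{eq:M} give
\begin{equation}\label{eq:small1}
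\sum_j \sum_{s \notin I_j^+} |C_j f(s)|^2 \leq \sum_j \sum_{t \in \Delta^3 \cap S_j} |\langle f, \pi(t)\psi_j\rangle|^2 \leq mM \|f\|^2 .
\end{equation}
Likewise, if $s \notin I_j^-$ then $s \in P_j \cup R_j$, and for fixed $s$ this happens for at most $m+1$ indices $j$. By \eqref{eq:Aj},
\begin{equation}\label{eq:small2}
\sum_j \sum_{s \notin I_j^-} |A_j^* c(s)|^2 \leq (m+1) q \|c\|^2 .
\end{equation}
The constants in \eqref{eq:small1} and \eqref{eq:small2} depend neither on $n$ nor on $\Lambda$.

\smallskip\noindent
\textbf{Step 3.} We estimate the three parts. The sets $P_j a^{-1}$, $a \in E$, are pairwise disjoint. So for each $\lambda \in \Lambda$ there is at most one pair $(j,a)$ with $\lambda a \in P_j$. The sum defining $T_+ f(\lambda,i)$ therefore has at most one non-zero term, and
\[
\|T_+ f\|^2 = \frac1n \sum_j \sum_{s \in I_j^+} u_\Lambda(s) |C_j f(s)|^2 .
\]
Since $u_\Lambda \leq 1$, the estimate \eqref{eq:small1} yields
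\begin{equation}\label{eq:Tplus}
\E_\Lambda(f) - \frac{mM}{n}\|f\|^2 \leq \|T_+ f\|^2 \leq \E_\Lambda(f).
\end{equation}

Next,
\[
T_-^* c = \frac{1}{\sqrt n} \sum_j \sum_{s \in I_j^-} A_j^* c(s) \, \sigma(s,y_j) \, \pi(s y_j)\psi_j .
\]
The points $s y_j$ in this sum lie in $\Delta^3 \cap Q_j$. They are distinct, because the sets $Q_j$ are disjoint. Suppose that two of them, $t \in Q_j$ and $t' \in Q_{j'}$, satisfied $a := t^{-1}t' \in L$. Then $a \in F \setminus \{e\}$ and $t' \in Q_j a \cap Q_{j'}$, contrary to Lemma \ref{lem:pingpong}(i). Thus Lemma \ref{lem:orthogonal} applies. Together with \eqref{eq:Aj} and \eqref{eq:small2}, it gives
\begin{equation}\label{eq:Tminus}
(1-\delta)\Big(1 - \frac{(m+1)q}{n}\Big) \|c\|^2 \leq \|T_-^* c\|^2 \leq (1+\delta)\|c\|^2 .
\end{equation}

Finally, both \eqref{eq:small1} and \eqref{eq:small2} apply on $I_j^0$. Hence
\begin{equation}\label{eq:Tzero}
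|\langle T_0 f, c\rangle| \leq \frac{1}{\sqrt n} \sum_j \sum_{s \in I_j^0} |C_j f(s)| \, |A_j^* c(s)| \leq \Big( \frac{m(m+1)qM}{n} \Big)^{1/2} \|f\| \|c\| .
\end{equation}

Put $T = T_+$ and $T' = T_- + T_0$. For $\delta$ small and $n$ large, in terms of $\varepsilon$, $m$, $q$ and $M$ only, the estimates \eqref{eq:Tplus}--\eqref{eq:Tzero} give the assertion with $\varepsilon/2$ in place of $\varepsilon$. By Lemma \ref{lem:bessel}, the $g_i$ can be replaced by $K$-finite vectors in $\D$ so that $C_{\Delta,\mathbf{g}}$, and hence every $C_{\Lambda,\mathbf{g}}$, changes by at most $\varepsilon/2$ in norm. We add this change to $T'$.
\end{proof}

Since $\|T'\| \leq 1 + \varepsilon$, the triangle inequality has the following consequences for $C = C_{\Lambda,\mathbf{g}}$. If $\E_\Lambda(f) \geq \alpha\|f\|^2$ for all $f$, with $\alpha > \varepsilon$, then
\begin{equation}\label{eq:frame_bound}
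\|Cf\| \geq \big(\sqrt{\alpha - \varepsilon} - 1 - \varepsilon\big)\|f\| .
\end{equation}
If $\E_\Lambda(f) \leq \beta\|f\|^2$ for all $f$, then
\begin{equation}\label{eq:riesz_bound}
\|C\| \leq \sqrt{\beta+\varepsilon} + 1 + \varepsilon, \qquad \|C^* c\| \geq \big(1 - \varepsilon - \sqrt{\beta+\varepsilon}\big)\|c\| .
\end{equation}
For small $\varepsilon$, we thus obtain a frame if $\alpha > 1$ and a Riesz sequence if $\beta < 1$.

To verify these hypotheses, substitute $t = s y_j$ in $\E_\Lambda$ and recall that $r$ divides $n$. For any weight $w$ as in the definition of $\mathcal{Q}_\Psi$, this gives
\begin{equation}\label{eq:compare}
u_\Lambda(t y^{-1}) \geq w(t) \ \text{ for all } t \in G, \ y \in \Theta \quad \Longrightarrow \quad \E_\Lambda(f) \geq N \mathcal{Q}_\Psi(w,f).
\end{equation}
The same implication holds with both inequalities reversed.

\subsection{Approximate lattices}
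The case $N = 1$ of the next result is Theorem \ref{thm:intro1}.

\begin{theorem}\label{thm:approx}
Let $\Lambda \subseteq G$ be a uniform $k$-approximate lattice and let $N \in \N$. If $N D^-(\Lambda) > k d_\pi$, then $\pi(\Lambda)\mathbf{g}$ is a frame for some $N$-tuple $\mathbf{g}$ of $K$-finite vectors. If $N D^+(\Lambda^2) < d_\pi$, in particular if $N D^+(\Lambda) < d_\pi/k$, then $\pi(\Lambda)\mathbf{g}$ is a Riesz sequence for some such tuple.
\end{theorem}

\begin{proof}
We apply Proposition \ref{prop:decomposition} with $\Theta = \Lambda$ and $\Delta = \Lambda^3$.

For the first assertion, choose $E$ with $|E| \leq k$ and $\Lambda^2 \subseteq \Lambda E$. After discarding the elements $a$ with $\Lambda a \cap \Lambda^2 = \emptyset$, we have $E \subseteq \Lambda^3$. Let $\nu$ be the uniform measure on $E$. Then $u_\Lambda \geq 1/k$ on $\Lambda^2$. Hence $u_\Lambda(ty^{-1}) \geq k^{-1}\one_\Lambda(t)$ for all $t \in G$ and $y \in \Lambda$. By Lemma \ref{lem:average}(i), we can choose $\Psi$ and $\alpha > 1$ with $N k^{-1} \mathcal{Q}_\Psi(\one_\Lambda, f) \geq \alpha\|f\|^2$ for all $f$. The assertion follows from \eqref{eq:compare} and \eqref{eq:frame_bound}.

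For the second assertion, let $\nu = \delta_e$. Then $u_\Lambda(ty^{-1}) = \one_{\Lambda y}(t) \leq \one_{\Lambda^2}(t)$ for $y \in \Lambda$. By Lemma \ref{lem:average}(ii), we can choose $\Psi$ and $\beta < 1$ with $N \mathcal{Q}_\Psi(\one_{\Lambda^2}, f) \leq \beta\|f\|^2$ for all $f$. Now use the reversed form of \eqref{eq:compare}, together with \eqref{eq:riesz_bound} and \eqref{eq:square}.
\end{proof}

\subsection{Model sets}
The factor $k$ arose from comparing $\Lambda$ with its right translates $\Lambda y$. For a model set, $\Theta$ can be chosen so that these translates almost coincide. The following result contains Theorem \ref{thm:intro2}.

\begin{theorem}\label{thm:model}
Let $\Lambda = \Lambda(W)$ be a model set, let $N \in \N$, and put
\[
\alpha_0 = \frac{N \mu_H(W^\circ)}{d_\pi \vol(\Gamma)}, \qquad \beta_0 = \frac{N \mu_H(W)}{d_\pi \vol(\Gamma)} .
\]
For every $\eta > 0$ there is an $N$-tuple $\mathbf{g}$ of $K$-finite vectors such that $C = C_{\Lambda,\mathbf{g}}$ satisfies $\|C\| \leq \sqrt{\beta_0} + 1 + \eta$ and, for all $f$ and $c$,
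\[
\|Cf\| \geq (\sqrt{\alpha_0} - 1 - \eta)\|f\|, \qquad \|C^* c\| \geq (1 - \sqrt{\beta_0} - \eta)\|c\| .
\]
\end{theorem}

\begin{proof}
Let $\varepsilon > 0$. Choose $w_\pm \in C_c(H)$ with values in $[0,1]$ such that $\supp w_- \subseteq W^\circ$, $w_+ = 1$ on a neighborhood of $W$, and
\[
\int_H w_- \, d\mu_H \geq \mu_H(W^\circ) - \varepsilon, \qquad \int_H w_+ \, d\mu_H \leq \mu_H(W) + \varepsilon .
\]
Let $V \subseteq H$ be a compact symmetric unit neighborhood such that $(\supp w_-) V \subseteq W$ and $w_+ = 1$ on $WV$. Put
\[
\Theta = \Lambda(V), \qquad \Delta = \Lambda(W \cup W^{-1} \cup V), \qquad \nu = \delta_e .
\]
For $y \in \Theta$ we have $\Lambda y = \Lambda(W y^*)$. Therefore
\[
w_-^*(t) \leq u_\Lambda(t y^{-1}) \leq w_+^*(t), \qquad t \in G .
\]
Apply Proposition \ref{prop:decomposition} with the list $\Psi$ given by Lemma \ref{lem:average_model}. By \eqref{eq:compare} and its reversed form,
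\[
(\alpha_0 - c_1\varepsilon)\|f\|^2 \leq \E_\Lambda(f) \leq (\beta_0 + c_1\varepsilon)\|f\|^2,
\]
where $c_1$ depends only on $N$, $d_\pi$ and $\vol(\Gamma)$. For small $\varepsilon$, the result follows from \eqref{eq:frame_bound} and \eqref{eq:riesz_bound}. The estimate for $\|Cf\|$ is trivial if $\alpha_0 \leq 1$.
\end{proof}

\subsection{Subsets of lattices}
For an arbitrary subset of a lattice, the measure $\nu$ is used to average out the irregularity of the set. The case $N = 1$ of the next result is Theorem \ref{thm:intro3}.

\begin{theorem}\label{thm:subsets}
Let $\Gamma \leq G$ be a uniform lattice, let $B \subseteq G$ be compact with $\mu(B) > 0$, let $D > 0$ and let $N \in \N$.

If $ND > d_\pi$, there is an $N$-tuple $\mathbf{g}$ of $K$-finite vectors such that $\pi(\Lambda)\mathbf{g}$ is a frame for every $\Lambda \subseteq \Gamma$ with $\inf_x |\Lambda \cap xB| \geq D\mu(B)$. If $ND < d_\pi$, there is such a tuple for which $\pi(\Lambda)\mathbf{g}$ is a Riesz sequence for every $\Lambda \subseteq \Gamma$ with $\sup_x |\Lambda \cap xB| \leq D\mu(B)$. In both cases the bounds are independent of $\Lambda$.
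\end{theorem}

\begin{proof}
Let $\Omega$ be a relatively compact Borel set such that the sets $\gamma\Omega$, $\gamma \in \Gamma$, partition $G$. Define
\[
\nu(a) = \frac{1}{\mu(B)} \int_\Omega \one_B\big((a\omega)^{-1}\big) \, d\mu(\omega), \qquad a \in \Gamma .
\]
This is a finitely supported probability measure on $\Gamma$. For $\Lambda \subseteq \Gamma$ and $\gamma \in \Gamma$, the substitution $\lambda = \gamma a^{-1}$ gives
\[
u_\Lambda(\gamma) = \sum_{a \in \Gamma} \nu(a)\one_\Lambda(\gamma a^{-1}) = \int_\Omega \frac{|\Lambda \cap \gamma\omega B|}{\mu(B)} \, d\mu(\omega).
\]
Thus $u_\Lambda \geq D\mu(\Omega)\one_\Gamma$ in the first case, and $u_\Lambda \leq D\mu(\Omega)\one_\Gamma$ in the second. By Lemma \ref{lem:average_model} with trivial $H$, we can choose $\Psi$ so that $\mathcal{Q}_\Psi(\one_\Gamma, f)$ is as close as we wish to $(d_\pi\mu(\Omega))^{-1}\|f\|^2$, uniformly over unit vectors $f$.

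Apply Proposition \ref{prop:decomposition} with $\Theta = \Delta = \Gamma$. By \eqref{eq:compare} and its reversed form, the hypothesis of \eqref{eq:frame_bound} holds with some $\alpha > 1$ in the first case, and that of \eqref{eq:riesz_bound} holds with some $\beta < 1$ in the second. None of $\nu$, $\Psi$, $\alpha$, $\beta$ and $\mathbf{g}$ depends on $\Lambda$. The upper bounds follow from $\|C_{\Lambda,\mathbf{g}}\| \leq \|C_{\Gamma,\mathbf{g}}\|$.
\end{proof}

\section{Examples} \label{sec:examples}

We give one application and one counterexample. The application concerns sampling in several complex variables, where the methods of \cite{Seip} are not available.

\begin{example}[Bergman spaces on the ball]
Let $G = \mathrm{PU}(d,1)$ be the automorphism group of the unit ball in $\C^d$, and let $v$ be the normalized volume measure on the ball. Normalize $\mu$ so that it projects to $(1-|z|^2)^{-d-1} \, dv(z)$. For rational $\tau > -1$, the Bergman space $A^2_\tau$ with weight $(1-|z|^2)^\tau$ carries a discrete series representation $\pi$ of a finite cover of $G$. Its $K$-finite vectors are the polynomials. Taking $g = 1$ in \eqref{eq:ortho} gives
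\[
d_\pi = \frac{(\tau+1)(\tau+2)\cdots(\tau+d)}{d!} .
\]
The group $G \times G$ contains irreducible uniform lattices \cite{BoHa}. With metric balls as windows, these give model sets $\Lambda \subseteq G$ for which the number $D$ in Theorem \ref{thm:intro2} takes any positive value.

For a polynomial $g$, the coefficient $\langle f, \pi(\lambda) g\rangle$ is the value at the origin of a fixed differential operator applied to $\pi(\lambda)^{-1} f$. Theorem \ref{thm:intro2} therefore provides one differential operator whose values along $\Lambda$ stably determine every $f \in A^2_\tau$ if $D > d_\pi$. If $D < d_\pi$, it provides one whose values can be prescribed arbitrarily in $\ell^2(\Lambda)$.
\end{example}

The counterexample concerns the abelian group $G = \R^{2d}$ and the representation
\[
\pi(x,\xi) f(t) = e^{2\pi i \xi \cdot t} f(t-x), \qquad f \in L^2(\R^d),
\]
for which $d_\pi = 1$. Every lattice of density at least one carries a Gabor frame \cite{Bekka}. The next result shows that this does not extend to approximate lattices. It is a continuous counterpart of the fact that non-cyclic finite abelian groups have no Gabor frames of full spark \cite{Malikiosis}. For obstructions on periodic sets that depend on the parity of $g$, see \cite{UZ}.

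\begin{proposition}\label{prop:gabor}
For every $d \geq 2$ there is a uniform $(2d+2)$-approximate lattice $\Lambda \subseteq \R^{2d}$ with $D^-(\Lambda) = D^+(\Lambda) = (2^d-1)/2$ such that $\pi(\Lambda) g$ is incomplete for every $g \in L^2(\R^d)$. The set $\Lambda$ is both a model set and a subset of a lattice.
\end{proposition}

\begin{proof}
Let $\Gamma = \Z^d \times \frac12\Z^d$ and
\[
\Lambda_0 = \{ (a, b/2) : a, b \in \Z^d, \ a \cdot b \text{ is odd} \}.
\]
This is a union of $2^{d-1}(2^d-1)$ cosets of $2\Gamma$, and $2\Gamma$ has covolume $2^d$. So $\Lambda_0$ has density $(2^d-1)/2$. Fix $\lambda_0 \in \Lambda_0$ and put $\Lambda = \Lambda_0 - \lambda_0$. As a union of cosets of $2\Gamma$ in $\Gamma$, the set $\Lambda$ is symmetric, and it is a model set with $H = \Gamma/2\Gamma$. It contains $0$.

Write $\omega(a,b) = a \cdot b$ for the quadratic form on $\Gamma/2\Gamma \cong \mathbb{F}_2^{2d}$. Let $F$ consist of $0$, the $2d$ standard basis vectors, and one vector on which $\omega = 1$. If $x \neq 0$ and $\omega(x) = 0$, then adding a suitable basis vector to $x$ changes the value of $\omega$ to $1$. Hence every $x$ has a translate by an element of $F$ on which $\omega = 1$. Lifting $F$ to $\Gamma$, we get $\Lambda + \Lambda \subseteq \Gamma = F + \Lambda$ with $|F| \leq 2d+2$.

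Consider the unitary map $\mathcal{Z} : L^2(\R^d) \to L^2([0,1)^{2d}; \ell^2(\mathbb{F}_2^d))$ given by
\[
\mathcal{Z} f(t,\theta)_r = \sum_{n \in \Z^d, \ n \equiv r \bmod 2} f(t+n) e^{-\pi i n \cdot \theta}, \qquad r \in \mathbb{F}_2^d .
\]
It satisfies
\[
\mathcal{Z}(\pi(a,b/2) g)(t,\theta)_r = e^{\pi i (b \cdot t - a \cdot \theta)} (-1)^{b \cdot r} \mathcal{Z} g(t,\theta)_{r+a}.
\]
Given $g \neq 0$, define $f \neq 0$ by $\mathcal{Z} f = \overline{\mathcal{Z} g}$. Then
\[
\langle \pi(a,b/2) g, f \rangle = \int_{[0,1)^{2d}} e^{\pi i (b \cdot t - a \cdot \theta)} \sum_{r \in \mathbb{F}_2^d} (-1)^{b \cdot r} \mathcal{Z} g(t,\theta)_{r+a} \, \mathcal{Z} g(t,\theta)_r \, dt \, d\theta .
\]
The substitution $r \mapsto r + a$ multiplies the sum by $(-1)^{a \cdot b}$. So the sum vanishes when $a \cdot b$ is odd. Thus $f$ is orthogonal to $\pi(\Lambda_0) g$, and $\pi(\lambda_0)^{-1} f$ is orthogonal to $\pi(\Lambda) g$.
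\end{proof}

The density $(2^d-1)/2$ exceeds $1$ for $d \geq 2$, and it exceeds $2d+2$ for $d \geq 5$. Hence part (i) of each of Theorems \ref{thm:intro1}, \ref{thm:intro2} and \ref{thm:intro3} fails for Gabor systems, even if $g$ is allowed to be an arbitrary function in $L^2(\R^d)$.

\end{document}
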